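\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\B}{\mathfrak B}
\newcommand{\calo}{\mathcal O}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\LB}{\mathbf{LB}}
\newcommand{\MT}{\mathbf{MT}}
\newcommand{\MP}{\mathbf{MP}}
\newcommand{\OP}{\mathbf{OP}}
\newcommand{\PL}{\mathbf{PL}}
\newcommand{\SCr}{\mathbf{SCr}}
\newcommand{\pair}[1]{\langle #1\rangle}

\begin{document}

\title[A matrix proof of the coherent equivalences]{A triangular matrix proof of the coherent equivalence of Lie bialgebras, Manin triples and matched pairs}
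\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bai, Guo and Sheng showed that finite-dimensional Lie bialgebras, Manin triples and coadjoint matched pairs form equivalent categories under coherent homomorphisms. This paper gives a short proof from the definitions, over any field, without assuming the classical correspondence of objects. The bracket and cobracket are placed in one triangular $2\times2$ matrix. The commutator of two such matrices gives the correspondence of objects, and their products with a diagonal matrix give that of morphisms. The same setting recovers the functors that link classical $r$-matrices to Lie bialgebras and $\calo$-operators. We also treat pre-Lie algebras, and show that the passage from $\calo$-operators to $r$-matrices preserves composition but cannot be made a functor.
\end{abstract}

\subjclass[2020]{17B62, 17B38, 17D25}
\keywords{Lie bialgebra, Manin triple, matched pair, coherent homomorphism, $r$-matrix}

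\maketitle
\tableofcontents

\section{Introduction}

This paper derives the equivalence of the categories of Lie bialgebras, Manin triples and matched pairs from two computations with $2\times2$ matrices, one for objects and one for morphisms.

\subsection{Lie bialgebras and coherent homomorphisms}

A Lie bialgebra structure on $\g$ can be described by a Manin triple on $\g\oplus\g^*$, or by a matched pair formed by the two coadjoint actions \cite{CP,Dr,Maj}. An ordinary homomorphism of Lie bialgebras moves $\g$ and $\g^*$ in opposite directions, so it does not in general induce a map of Manin triples.

Extending the weak homomorphisms of \cite{TBGS}, Bai, Guo and Sheng \cite{BGS} introduced coherent homomorphisms to resolve this mismatch. Their main theorem \cite[Theorem~2.36]{BGS} gives equivalences
\begin{equation}\label{eq:main}
\MP\ \simeq\ \LB\ \simeq\ \MT
\end{equation}
among the resulting categories of matched pairs, Lie bialgebras and Manin triples. They then connect these with classical $r$-matrices, $\calo$-operators and pre-Lie algebras. All the categories considered below are theirs.

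\subsection{Existing proofs}

\subsubsection{Objects}
The proof in \cite{BGS} quotes three classical results. Matched pairs describe the Lie brackets on a sum of two subalgebras, coadjoint matched pairs correspond to Manin triples, and they also correspond to Lie bialgebras. Matched pairs still serve as the intermediate step in the recent generalization \cite{LBG}.

The most economical treatment of objects that we know uses the big bracket of Lecomte--Roger and Kosmann-Schwarzbach \cite{LR,KS}; see \cite[Section~3.1]{Roy}. One makes $\bigwedge(\g\oplus\g^*)$ into a graded Poisson algebra, encodes both brackets by a cubic element $\theta$, and interprets the equation $\{\theta,\theta\}=0$ through derived brackets.

\subsubsection{Morphisms}
In \cite{BGS}, the case of endomorphisms is reached through a bialgebra theory of endo Lie algebras. The general case \cite[Proposition~2.31]{BGS} is a separate verification, in which both sides of the homomorphism equation are expanded into six terms. The same strategy is applied to pre-Lie bialgebras in \cite{WWL}. The big bracket does not cover this step automatically. A coherent homomorphism need not preserve the bilinear form of the Manin triple, and so need not induce a Poisson map.

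\subsection{Our approach}

We do not expand the bracket of two general elements of $\g\oplus\g^*$. We look only at multiplication by an element $x\in\g$, which is the triangular matrix
\[
M_x=\begin{pmatrix}\ad_x&\Delta_x\\0&\ad^*_x\end{pmatrix}.
\]
Here $\Delta_x:\g^*\to\g$ is the cobracket of $x$, read as a linear map. The compatibility conditions behind \eqref{eq:main} are then entries of the two equations
\[
M_{[x,y]}=[M_x,M_y],\qquad fM_x=M_{f(x)}f.
\]
The corner of the first equation is both the cocycle condition and the matched pair condition. The three entries of the second are three of the four axioms of a coherent homomorphism. The fourth axiom only says that $f$ preserves the bracket of $\g^*$.

The first equation suffices for the whole Jacobi identity by a pigeonhole argument. The Jacobiator is a skew-symmetric $4$-form, and among four vectors taken from $\g\cup\g^*$, either two lie in $\g$ or three lie in $\g^*$.

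In this way one commutator replaces the three quoted theorems, and one matrix equality gives both directions for morphisms. Neither endo Lie algebras nor a graded Poisson algebra is needed. The bracket of the double is Drinfeld's, and the skew-symmetry of the Jacobiator is well known, being the elementary form of the fact that $\{\theta,\theta\}$ has degree four. Our contribution is the reduction of the whole theorem, objects and morphisms together, to the matrix $M_x$.

\subsection{Outline of the paper}

Section~\ref{sec:main} contains the complete proof of \eqref{eq:main} (Theorem~\ref{thm:main}). The later sections are not needed for it. They deal with the other arrows in the diagram of categories in the introduction of \cite{BGS}.

Section~\ref{sec:r} gives the functor from classical $r$-matrices to Lie bialgebras (Theorem~\ref{thm:r}). Section~\ref{sec:o} relates $\calo$-operators to $r$-matrices and to pre-Lie algebras. One of these arrows, \cite[Corollary~4.10]{BGS}, needs a correction (Proposition~\ref{pro:semi} and Example~\ref{ex:no}).

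\smallskip
\noindent{\bf Notations.}
Vector spaces are finite dimensional over an arbitrary field $K$. A Lie bracket is a skew-symmetric bilinear operation satisfying the Jacobi identity. (In characteristic two, Section~\ref{sec:main} also holds verbatim if Lie brackets are required to be alternating.) The transpose of a linear map $A$ is $A^*$. We put
\[
\ad_x=[x,\cdot\,],\qquad \ad_x^*=-(\ad_x)^*,\qquad x\cdot t=(\ad_x\ot\id+\id\ot\ad_x)t\quad(t\in\g\ot\g).
\]
A tensor $t\in V\ot W$ is determined by the map $t^\sharp:V^*\to W$ with $\pair{t^\sharp a,b}=\pair{t,a\ot b}$. Directly from this definition,
\begin{equation}\label{eq:sharp}
((A\ot B)t)^\sharp=B\,t^\sharp A^*,\qquad\text{and hence}\qquad (x\cdot t)^\sharp=\ad_x\,t^\sharp-t^\sharp\,\ad_x^*.
\end{equation}

\section{Lie bialgebras, Manin triples and matched pairs}\label{sec:main}

In this section we recall the three categories, introduce the matrix $M_x$, and use it to compare first the objects and then the morphisms.

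\subsection{The three categories}

Suppose that $\g$ and $\g^*$ carry skew-symmetric brackets, and let $\delta:\g\to\g\ot\g$ be the transpose of the bracket of $\g^*$. Throughout, $x,y\in\g$ and $a,b\in\g^*$. Let $\g\bowtie\g^*$ be the space $\g\oplus\g^*$, with the two brackets extended by
\begin{equation}\label{eq:mixed}
[x,a]=-[a,x]=\ad_x^*a-\ad_a^*x,
\end{equation}
and with the nondegenerate symmetric form $\B(x+a,y+b)=\pair{x,b}+\pair{a,y}$. This construction is unchanged when $\g$ and $\g^*$ are exchanged.

\begin{defi}
Let $\g$ and $\g^*$ be Lie algebras.
\begin{enumerate}
\item The pair $(\g,\delta)$ is a {\bf Lie bialgebra} if
\begin{equation}\label{eq:cocycle}
\delta[x,y]=x\cdot\delta(y)-y\cdot\delta(x).
\end{equation}
\item A (standard) {\bf Manin triple} is given by a Lie bracket on $\g\oplus\g^*$ that extends the two brackets and makes $\B$ {\bf invariant}: $\B([u,v],w)=\B(u,[v,w])$.
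\item The two coadjoint representations form a {\bf matched pair} if
\begin{equation}\label{eq:matched}
\ad_a^*[x,y]=[\ad_a^*x,y]+[x,\ad_a^*y]-\ad^*_{\ad_x^*a}\,y+\ad^*_{\ad_y^*a}\,x,
\end{equation}
and the same identity holds with $\g$ and $\g^*$ exchanged.
\end{enumerate}
\end{defi}

\begin{defi}[\cite{BGS}]
A {\bf coherent homomorphism of Lie bialgebras} from $\g$ to $\h$ is a pair of linear maps $\phi:\g\to\h$ and $\psi:\h\to\g$ such that, for $x,y\in\g$ and $z\in\h$,
\begin{align}
\phi[x,y]&=[\phi x,\phi y],\tag{H1}\label{H1}\\
(\id\ot\phi)\delta_\g(x)&=(\psi\ot\id)\delta_\h(\phi x),\tag{H2}\label{H2}\\
[x,\psi z]&=\psi[\phi x,z],\tag{H3}\label{H3}\\
\delta_\g(\psi z)&=(\psi\ot\psi)\delta_\h(z).\tag{H4}\label{H4}
\end{align}
Pairs compose by $(\phi',\psi')(\phi,\psi)=(\phi'\phi,\psi\psi')$.

A {\bf coherent homomorphism of Manin triples}, or {\bf of matched pairs}, is a bracket-preserving linear map $f:\g\oplus\g^*\to\h\oplus\h^*$ with $f(\g)\subseteq\h$ and $f(\g^*)\subseteq\h^*$. For matched pairs the brackets are those of Eq.~\eqref{eq:mixed}. The three categories are denoted by $\LB$, $\MT$ and $\MP$.
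\end{defi}

\subsection{The triangular matrix}

For $u\in\g\bowtie\g^*$ put $M_u=[u,\cdot\,]$, and put $\Delta_x=\delta(x)^\sharp$. Since $\pair{\Delta_xa,b}=\pair{x,[a,b]}$, we have $\Delta_xa=-\ad_a^*x$. Thus Eq.~\eqref{eq:mixed} gives
\begin{equation}\label{eq:M}
M_x=\begin{pmatrix}\ad_x&\Delta_x\\0&\ad^*_x\end{pmatrix}.
\end{equation}
The Jacobiator of $\g\bowtie\g^*$ is
\[
J(u,v,w)=[[u,v],w]+[[v,w],u]+[[w,u],v]=\big(M_{[u,v]}-[M_u,M_v]\big)w.
\]

\begin{lem}\label{lem:skew}
Let $\g$ and $\g^*$ carry skew-symmetric brackets. Then Eq.~\eqref{eq:mixed} is their only skew-symmetric extension that makes $\B$ invariant. Moreover $\B(J(u,v,w),t)$ is skew-symmetric in all four arguments.
\end{lem}

\begin{proof}
Invariance forces $\B([x,a],y)=-\pair{a,[x,y]}$ and $\B([x,a],b)=\pair{x,[a,b]}$, which is Eq.~\eqref{eq:mixed}. Conversely, invariance means that every $M_u$ is skew-adjoint for $\B$. This holds for $M_x$ because $\ad_x^*=-(\ad_x)^*$ and $\pair{\Delta_xa,b}$ is skew in $a,b$. It holds for $M_a$ by exchanging $\g$ and $\g^*$.

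The cyclic sum $J(u,v,w)$ is skew in $u,v,w$. The operator $M_{[u,v]}-[M_u,M_v]$ is skew-adjoint, so $\B(J(u,v,w),t)$ is also skew in $w,t$.
\end{proof}

\subsection{The equivalence of the categories}

We begin with objects.

\begin{pro}\label{pro:obj}
For Lie algebras $\g$ and $\g^*$, the following are equivalent.
\begin{enumerate}
\item $(\g,\delta)$ is a Lie bialgebra.
\item $J=0$, that is, $\g\bowtie\g^*$ is a Manin triple.
\item The coadjoint representations form a matched pair.
\end{enumerate}
\end{pro}

\begin{proof}
Since $\ad$ and $\ad^*$ are representations, Eq.~\eqref{eq:M} gives
\[
J(x,y,\cdot\,)=M_{[x,y]}-[M_x,M_y]=\begin{pmatrix}0&C(x,y)\\0&0\end{pmatrix},
\]
where
\[
C(x,y)=\Delta_{[x,y]}-(\ad_x\Delta_y-\Delta_y\ad_x^*)+(\ad_y\Delta_x-\Delta_x\ad_y^*).
\]
So $J=0$ implies $C=0$. Conversely, let $C=0$ and take $u,v,w,t\in\g\cup\g^*$. Either two of them lie in $\g$ or three lie in $\g^*$. By Lemma~\ref{lem:skew} we may move these to the front of $\B(J(u,v,w),t)$. This value is then zero, by $C=0$ in the first case and by the Jacobi identity of $\g^*$ in the second. Hence (b) is equivalent to $C=0$.

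By Eq.~\eqref{eq:sharp}, the equation $C(x,y)=0$ is Eq.~\eqref{eq:cocycle}. So (a) is equivalent to (b).

By $\Delta_xa=-\ad_a^*x$, the equation $C(x,y)a=0$ is Eq.~\eqref{eq:matched}, term by term. Condition (b) is symmetric in $\g$ and $\g^*$, so it is equivalent to the exchanged identity as well. Thus (b) is equivalent to (c).
\end{proof}

The same matrix handles morphisms.

\begin{pro}\label{pro:mor}
Let $\g$ and $\h$ be Lie bialgebras, and let $\phi:\g\to\h$ and $\psi:\h\to\g$ be linear. Then $(\phi,\psi)$ is coherent if and only if $f=\phi\oplus\psi^*:\g\bowtie\g^*\to\h\bowtie\h^*$ preserves brackets.
\end{pro}

\begin{proof}
Preservation of the brackets $[a,b]$ is the transpose of \eqref{H4}. By skew-symmetry, it remains to consider brackets whose first argument is some $x\in\g$. These are preserved exactly when $fM_x=M_{\phi x}f$, that is,
\[
\begin{pmatrix}\phi\,\ad_x&\phi\,\Delta_x\\0&\psi^*\ad_x^*\end{pmatrix}
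=\begin{pmatrix}\ad_{\phi x}\,\phi&\Delta_{\phi x}\,\psi^*\\0&\ad_{\phi x}^*\,\psi^*\end{pmatrix}.
\]
The upper left entry is \eqref{H1}. The corner is \eqref{H2}, by Eq.~\eqref{eq:sharp}. The lower right entry is the negative transpose of \eqref{H3}.
\end{proof}

Together the two propositions give the theorem of Bai, Guo and Sheng.

\begin{thm}\label{thm:main}
The categories $\LB$, $\MT$ and $\MP$ are isomorphic, and in particular equivalent.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:skew}, every Manin triple has the bracket of $\g\bowtie\g^*$. So an object of any of the three categories is determined by its Lie brackets on $\g$ and $\g^*$. By Proposition~\ref{pro:obj}, the same pairs of brackets occur in all three.

The morphisms of $\MT$ and $\MP$ now coincide by definition. A linear map that respects the two summands is uniquely of the form $\phi\oplus\psi^*$, so Proposition~\ref{pro:mor} identifies these morphisms with those of $\LB$. The identification preserves identities, and it preserves composition because $(\phi'\oplus\psi'^*)(\phi\oplus\psi^*)=\phi'\phi\oplus(\psi\psi')^*$.
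\end{proof}

\section{Classical \texorpdfstring{$r$}{r}-matrices and their homomorphisms}\label{sec:r}

In this section we apply Lemma~\ref{lem:skew} to coboundaries. Let $\g$ be a Lie algebra, let $r\in\g\ot\g$, and put $R=r^\sharp$ and $\delta_r(x)=x\cdot r$. By Eq.~\eqref{eq:sharp}, the maps $\Delta_x$ and the bracket on $\g^*$ defined by $\delta_r$ are
\begin{equation}\label{eq:cob}
\Delta_x=\ad_xR-R\,\ad_x^*,\qquad [a,b]=\ad^*_{Ra}b+\ad^*_{R^*b}a.
\end{equation}
One calls $r$ a {\bf classical $r$-matrix} if the tensor $[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]$ vanishes. By definition, its value on $a\ot b\ot c$ is the left side of
\begin{equation}\label{eq:cybe}
\pair{a,[R^*b,R^*c]}+\pair{b,[Ra,R^*c]}+\pair{c,[Ra,Rb]}=\pair{c,[Ra,Rb]-R[a,b]}.
\end{equation}
The equality follows by pairing the formula for $[a,b]$ with $R^*c$. So $r$ is a classical $r$-matrix exactly when $R$ preserves brackets.

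\begin{defi}[\cite{BGS}]
A {\bf coherent homomorphism of classical $r$-matrices} from $r_\g$ to $r_\h$ is a pair $(\phi,\psi)$ satisfying \eqref{H1}, \eqref{H3} and
\begin{equation}\label{eq:rmor}
R_\h\psi^*=\phi R_\g,\qquad R_\h^*\psi^*=\phi R_\g^*.
\end{equation}
In tensor form these read $(\psi\ot\id)r_\h=(\id\ot\phi)r_\g$ and $(\id\ot\psi)r_\h=(\phi\ot\id)r_\g$. Let $\mathbf{Crs}$ be the category of classical $r$-matrices with $x\cdot(r+\tau r)=0$ for all $x$, where $\tau$ is the flip. Let $\SCr$ be the full subcategory of skew-symmetric ones.
\end{defi}

The next result is \cite[Theorem~3.13]{BGS}, together with the classical statement on objects. The projection $\pi$ in the proof is a standard tool for quasitriangular doubles; compare \cite{HY}.

\begin{thm}\label{thm:r}
The assignments $r\mapsto(\g,\delta_r)$ and $(\phi,\psi)\mapsto(\phi,\psi)$ define a functor $\mathbf{Crs}\to\LB$.
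\end{thm}

\begin{proof}
The condition on $r+\tau r$ makes the bracket of $\g^*$ skew-symmetric, so Lemma~\ref{lem:skew} applies. The map $\pi:\g\bowtie\g^*\to\g$, $x+a\mapsto x+Ra$, preserves brackets, because $R$ does and $\pi[x,a]=\Delta_xa+R\,\ad_x^*a=[x,Ra]$. Hence $\pi J=0$.

Let $N=\{a+R^*a\mid a\in\g^*\}$, a complement of $\g$. Since $\B(u,a+R^*a)=\pair{a,\pi u}$, the skew $4$-form of Lemma~\ref{lem:skew} vanishes when one argument lies in $N$. It also vanishes when all four lie in $\g$. Thus $J=0$. So $\g^*$ is a Lie algebra, and $(\g,\delta_r)$ is a Lie bialgebra by Proposition~\ref{pro:obj}.

For a morphism, \eqref{H1} and \eqref{H3} say that $\phi\,\ad_x=\ad_{\phi x}\phi$ and $\psi^*\ad_x^*=\ad_{\phi x}^*\psi^*$. With Eqs.~\eqref{eq:cob} and \eqref{eq:rmor} they give
\begin{align*}
\phi\Delta_x&=\ad_{\phi x}R_\h\psi^*-R_\h\ad^*_{\phi x}\psi^*=\Delta_{\phi x}\psi^*,\\
\psi^*[a,b]&=\ad^*_{R_\h\psi^*a}\psi^*b+\ad^*_{R_\h^*\psi^*b}\psi^*a=[\psi^*a,\psi^*b].
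\end{align*}
These are \eqref{H2} and \eqref{H4}. Identities and composition are the same in both categories.
\end{proof}

\section{\texorpdfstring{$\calo$}{O}-operators and pre-Lie algebras}\label{sec:o}

We finish with the remaining arrows. On objects, the constructions are those of \cite{Bai,Ku}.

\subsection{\texorpdfstring{$\calo$}{O}-operators and classical \texorpdfstring{$r$}{r}-matrices}

\begin{defi}
An {\bf $\calo$-operator} for a representation $(V,\rho)$ of $\g$ is a linear map $T:V\to\g$ with
\[
[Tu,Tv]=T\big(\rho(Tu)v-\rho(Tv)u\big).
\]
A {\bf homomorphism} from $T$ to $T':V'\to\h$ consists of a Lie algebra homomorphism $\phi:\g\to\h$ and a linear map $\alpha:V\to V'$ with $\alpha\rho(x)=\rho'(\phi x)\alpha$ and $T'\alpha=\phi T$. The resulting category is $\OP$.
\end{defi}

We first recover \cite[Theorem~4.5]{BGS}.

\begin{pro}
The assignments $r\mapsto R$ and $(\phi,\psi)\mapsto(\phi,\psi^*)$ identify $\SCr$ with the full subcategory of $\OP$ of skew-symmetric $\calo$-operators for coadjoint representations.
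\end{pro}

\begin{proof}
If $R^*=-R$, then by Eq.~\eqref{eq:cob} the condition $[Ra,Rb]=R[a,b]$ is the $\calo$-operator identity. The two equations in \eqref{eq:rmor} both become $R_\h\alpha=\phi R_\g$ with $\alpha=\psi^*$, and \eqref{H3} becomes $\alpha\,\ad_x^*=\ad_{\phi x}^*\alpha$.
\end{proof}

In the other direction, let $T:V\to\g$ be an $\calo$-operator. Form the semi-direct product $\g\ltimes V^*$ with $\rho^*(x)=-\rho(x)^*$. Define a skew-symmetric $2$-tensor $r_T$ on it by
\[
r_T^\sharp(a+v)=T^*a-Tv,\qquad a\in\g^*,\ v\in V.
\]

\begin{pro}\label{pro:semi}
The tensor $r_T$ is a classical $r$-matrix. A homomorphism $(\phi,\alpha):T\to T'$ gives a coherent homomorphism $(\Phi,\Psi)=(\phi\oplus0,\,0\oplus\alpha^*):r_T\to r_{T'}$, and this assignment preserves composition.
\end{pro}

\begin{proof}
For skew $R$, the left side of Eq.~\eqref{eq:cybe} is the cyclic sum of $\pair{c,[Ra,Rb]}$. Take $R=r_T^\sharp$ and arguments in $\g^*\cup V$. Every term vanishes unless exactly one argument lies in $\g^*$. On $(u,v,c)$ with $c\in\g^*$, the sum is
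\[
\pair{c,\,[Tu,Tv]+T\rho(Tv)u-T\rho(Tu)v}=0.
\]

The map $\Phi$ is a composite of Lie algebra homomorphisms $\g\ltimes V^*\to\g\to\h\to\h\ltimes V'^*$. Condition \eqref{H3} for $(\Phi,\Psi)$ reads $\rho^*(x)\alpha^*=\alpha^*\rho'^*(\phi x)$, the negative transpose of $\alpha\rho(x)=\rho'(\phi x)\alpha$. Next,
\[
r_{T'}^\sharp\Psi^*(a+v)=-T'\alpha v=-\phi Tv=\Phi r_T^\sharp(a+v),
\]
which gives Eq.~\eqref{eq:rmor}. Composition is preserved since $(\alpha'\alpha)^*=\alpha^*\alpha'^*$.
\end{proof}

This assignment is stated to be a functor in \cite[Corollary~4.10]{BGS}. However, it sends an identity to $(\id\oplus0,\,0\oplus\id)$, which is not an identity unless $\g=V=0$. No other choice on morphisms repairs this.

\begin{ex}\label{ex:no}
There is no functor $\OP\to\SCr$ that sends each $T$ to $r_T$. To see this, let $\h$ have basis $e,e'$ with $[e,e']=e'$, and let $\g=Ke$. Let $T:K\to\g$ and $T':K\to\h$ be the zero operators for the trivial representations. The inclusion of $\g$ and the projection along $e'$, both with $\alpha=\id$, make $T$ a retract of $T'$.

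A functor would give a coherent homomorphism $(\Phi,\Psi):r_{T'}\to r_T$ with a right inverse. Then $\Psi:\g\oplus K\to\h\oplus K$ is injective. Since $\g\oplus K$ is abelian, \eqref{H3} gives $[p,\Psi q]=\Psi[\Phi p,q]=0$ for all $p,q$. So $\Psi$ embeds a plane in the center of $\h\oplus K$, which is a line. This is impossible.
\end{ex}

\subsection{The adjunction with pre-Lie algebras}

A {\bf pre-Lie algebra} is a space $A$ with a bilinear product $x\circ y=L_xy$ such that $L_{[x,y]}=[L_x,L_y]$, where $[x,y]=x\circ y-y\circ x$. With product-preserving linear maps, these form a category $\PL$.

Applying the defining identity to $z$ and summing cyclically gives the Jacobi identity for the commutator. So $L$ is a representation of this Lie algebra, and $F(A)=\id_A$ is an $\calo$-operator for it. Conversely, for an $\calo$-operator $T$, let $G(T)$ be $V$ with $u\circ v=\rho(Tu)v$. The $\calo$-operator identity says that $T$ preserves commutators. Hence so does $L=\rho T$, and $G(T)$ is a pre-Lie algebra. We recover \cite[Propositions~4.19 and~4.20]{BGS}, by the same argument as there.

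\begin{pro}
With $F(\phi)=(\phi,\phi)$ and $G(\phi,\alpha)=\alpha$, we obtain functors $F:\PL\to\OP$ and $G:\OP\to\PL$, and $F$ is left adjoint to $G$.
\end{pro}

\begin{proof}
A homomorphism $\phi$ of pre-Lie algebras preserves commutators and satisfies $\phi L_x=L_{\phi x}\phi$, so $F$ is a functor. For a homomorphism $(\phi,\alpha)$ we have $\alpha\rho(Tu)v=\rho'(\phi Tu)\alpha v=\rho'(T'\alpha u)\alpha v$, so $G$ is a functor.

In a homomorphism $(\phi,\alpha):F(A)\to T$, necessarily $\phi=T\alpha$. The condition $\alpha L_x=\rho(\phi x)\alpha$ then says that $\alpha:A\to G(T)$ preserves products, and this already makes $T\alpha$ preserve commutators. So $(\phi,\alpha)\mapsto\alpha$ is a bijection from $\mathrm{Hom}_{\OP}(F(A),T)$ to $\mathrm{Hom}_{\PL}(A,G(T))$. It is natural because pairs compose componentwise.
\end{proof}

\end{document}
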